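# Uniqueness below the scaling exponent for the supercritical Lane–Emden heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blatt and Struwe proved that $u_t-\Delta u=|u|^{p-2}u$, $p>2n/(n-2)$, is globally well posed for small data in a critical Morrey space. Their proof gives uniqueness among solutions that are small in a scale-invariant norm. We remove both the smallness and the scale invariance. On any open set, uniqueness holds among all weak solutions in $L^r_{t,x}$ with $r>2(p-1)$, and among all solutions in $L^\infty_tL^q_x$ with $q>p$ that are bounded for positive times. These exponents do not depend on the dimension and lie strictly below the scaling exponents. Both are optimal for $p=\frac{10}3,4,6$. For every supercritical $p$ they are within $2$ of optimal, because the zero datum has a continuum of global solutions.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a nonempty open set, $p>2$ and $Q_T=\Omega\times(0,T)$. We study
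$$u_t-\Delta u=f(u):=|u|^{p-2}u\ \text{ in }Q_T,\qquad u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0. \tag{1}$$
Put
$$m=p-1,\qquad \beta=\frac1{p-2},\qquad \lambda=4\beta,\qquad \mu=\lambda+2=\frac{2p}{p-2}.$$
Let $S_t$ be the Dirichlet heat semigroup, and let $\mathcal G\phi(t)=\int_0^tS_{t-s}\phi(s)\,ds$.

A *solution* is a measurable $u$ such that $\mathcal G|u|^m<\infty$ and $u=S_tu_0+\mathcal Gf(u)$ a.e. On a smooth bounded domain, with $u_0\in L^1$ and $u\in L^m(Q_T)$, this is the usual very weak formulation. We call a function *regular* if it is bounded on $\Omega\times(\tau,T)$ for every $\tau>0$. For $0<R\le\infty$ set
$$[u_0]_R^2=\sup_{x\in\mathbb R^n,\ 0<\ell<R}\ell^{\lambda-n}\int_{B_\ell(x)\cap\Omega}|u_0|^2 .$$
Thus $[u_0]_\infty$ is the norm of the Morrey space $L^{2,\lambda}(\Omega)$.

### Known results

Let $\Omega$ be smooth and bounded, $n\ge3$ and $p>2^*=2n/(n-2)$. Blatt and Struwe [BS] proved that (1) has a global smooth solution when $[u_0]_\infty$ is small. Their contraction argument gives uniqueness in a small ball of the parabolic Morrey space $L^{p,\mu}$.

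**Existence** is now well understood. Kozono and Yamazaki [KY] treated Besov–Morrey data, and Souplet [S] treated Morrey spaces with any integrability exponent larger than one. On $\mathbb R^n$, Diebou and Phuc [DP] proved small-data existence in a capacitary space $Z$ that contains these spaces and is optimal for nonnegative data. See also Takahashi [Ta].

**Uniqueness** without smallness of the competing solution is known in $C([0,T];L^q)$ for $q\ge q_c$, $q>p-1$ (Weissler [W], Brezis–Cazenave [BC]). It is also known in scale-invariant space-time classes such as $L^{r_c}(Q_T)$ (Giga [G]). Here
$$q_c=\frac{n(p-2)}2,\qquad r_c=\frac{(n+2)(p-2)}2$$
are the scaling exponents. I know of no earlier uniqueness theorem for (1) in Lebesgue classes below them.

**Non-uniqueness** below $q_c$ was proved by Haraux and Weissler [HW] for $u_0=0$ and $2+2/n<p<2^*$. Glogić, Hofmanová, Lange and Luongo [GHLL] proved it for certain singular data, for powers between the Fujita and Joseph–Lundgren exponents. So $q_c$ cannot in general be lowered for arbitrary data.

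### New results

For $T<\infty$, let $\mathcal X_T$ be one of the following classes:

- **(I)** $L^r(Q_T)$, where $2(p-1)<r<\infty$;
- **(II)** the regular functions in $L^\infty(0,T;L^q(\Omega))$, where $p<q<\infty$;
- **(III)** if $p\le3$, either $L^{2(p-1)}(Q_T)$ or the regular functions in $C([0,T];L^p(\Omega))$.

**Theorem 1.** *There is $\varepsilon_0>0$, depending only on $n$, $p$ and the exponent of the class, such that the following holds on every open set $\Omega$.*

1. *Let $[u_0]_R\le\varepsilon_0$ for some $R\in(0,\infty]$. Then Picard iteration converges to a regular solution $\bar u$ on $(0,R^2)$. If $u$ is any solution on $(0,T)$, $T\le R^2$, and either $u$ or $u-\bar u$ belongs to $\mathcal X_T$, then $u=\bar u$.*
2. *Let $[u_0]_R\to0$ as $R\to0$. This holds for every $u_0\in L^s(\Omega)$ with $\max\{2,q_c\}\le s\le\infty$, of any size. Then every solution in $\mathcal X_T$ equals the maximal classical continuation of $\bar u$ for as long as both exist.*
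3. *Let $\Omega=\mathbb R^n$, $p>2+2/n$ and $\|u_0\|_Z\le\varepsilon_0$. Then every solution in $\mathcal X_T$ equals the global Picard solution.*

With $R=\infty$, the solution in part 1 is that of [BS], since both are limits of the same iteration. The existence statements are not new. The uniqueness statements are.

The inequalities $p<q_c$ and $2(p-1)<r_c$ are each equivalent to $p>2^*$. So Theorem 1 goes below scaling in the whole range of [BS]. In class (I), the competing solution is not assumed to be smooth, to have a sign, or to satisfy an energy inequality.

**Theorem 2.** *Let $n\ge3$ and $p>2^*$.*

1. *Let $k$ be the integer with $\mu-1\le k<\mu$, and let $d_p=(\mu-k)(p-2)/2\in(0,2]$. On every open set $\Omega$, the datum $u_0=0$ has a continuum of nonnegative global regular solutions. For every $T<\infty$ they belong to*
$$C([0,T];L^q)\ \text{ for }1\le q<p-d_p,\qquad L^r(Q_T)\ \text{ for }1\le r<2(p-1)-d_p .$$
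2. *Let $p\in\{\frac{10}3,4,6\}$ and let $\Omega$ be a ball. There are data with arbitrarily small $[u_0]_\infty$ that have two distinct regular solutions on some interval $(0,T)$. Both solutions belong to $C([0,T];L^q)$ for all $q<p$ and to $L^r(Q_T)$ for all $r<2(p-1)$.*

For example, consider $u_t-\Delta u=u^3$ in dimension $n\ge5$. The known exponents were $q=n$ and $r=n+2$. For small Morrey data, the exact thresholds are $q=4$ and $r=6$.

Part 1 includes the powers at and above the Joseph–Lundgren exponent, which [GHLL] does not cover. Also $d_p\to0$ as $p\uparrow 2k/(k-2)$, for $3\le k\le n-1$. We do not determine the exact threshold for other $p$, and we do not settle the endpoint classes when $p>3$.

The uniqueness proof applies Levine's concavity method [L], normally used to prove blow-up, to a relative energy near $t=0$. The counterexamples place lower-dimensional self-similar solutions along a sphere. Related constructions of ancient solutions in similarity variables, followed by localization, appear in [GHLL] and [To].

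## 2. Small data

Call $u_0$ *$\varepsilon$-small on $(0,T)$* if there is a measurable $M\ge0$ with
$$|S_tu_0|+\mathcal G(M^m)\le M\le\varepsilon t^{-\beta}\quad\text{in }Q_T .$$
For such data define $u^{(0)}=M_0=0$ and
$$u^{(j+1)}=S_tu_0+\mathcal Gf(u^{(j)}),\qquad M_{j+1}=|S_tu_0|+\mathcal G(M_j^m).$$
The $M_j$ increase and are bounded by $M$. If $|a|\le A$ and $|a'-a|\le A'-A$, then $|f(a')-f(a)|\le f(A')-f(A)$. By induction, $|u^{(j+1)}-u^{(j)}|\le M_{j+1}-M_j$. Hence the $u^{(j)}$ converge, and by dominated convergence their limit $\bar u$ is a solution. Moreover $|u^{(j)}|,|\bar u|\le M$. We call $\bar u$ the *Picard solution*.

Fix $\sigma=\frac14\min\{1,\beta\}$. The next lemma uses a supersolution of the type found in Robinson–Sierżęga [RS].

**Lemma 3.** *There is $C=C(n,p)$ such that, if $A=[u_0]_R\le 1/C$, then $u_0$ is $CA$-small on $(0,R^2)$ with $M=2(S_t|u_0|^2)^{1/2}$. Moreover $\mathcal G(t^{-\sigma}M^m)<\infty$.*

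*Proof.* Let $W=(S_t|u_0|^2)^{1/2}$, so that $|S_tu_0|\le W$. Bound the heat kernel by the Gaussian and cover $\mathbb R^n$ by balls of radius $\sqrt t$. This gives $W\le CAt^{-\beta}$ for $t<R^2$.

Let $l=\min\{m,2\}$. Jensen's inequality gives $S_{t-s}(W(s)^l)\le W(t)^l$. Also $1-\beta(m-l)=\beta(l-1)=4\sigma$. So for $\sigma'\in\{0,\sigma\}$,
$$\mathcal G(t^{-\sigma'}W^m)\le CA^{m-l}\,t^{4\sigma-\sigma'}W^l\le CA^{m-1}t^{-\sigma'}W. \tag{2}$$
Both claims follow. ∎

The norm of [DP] is $\|u_0\|_Z=\|S_tu_0\|_Y$, where
$$\|u\|_Y^m=\sup_E\frac1{\operatorname{cap}(E)}\iint_E|u|^m .$$
Here $E$ ranges over compact subsets of $\mathbb R^n\times(0,\infty)$, and $\operatorname{cap}$ is the capacity associated with $\iint|\phi_t|^{m'}+|D^2\phi|^{m'}$, $m'=m/(m-1)$. For $m>1+2/n$, the capacitary estimates in [DP, Theorem 2.2 and Proposition 2.4] give
$$\big\|\mathcal G|u|^m\big\|_Y\le C\|u\|_Y^m .$$

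**Lemma 4.** *If $\|u_0\|_Z$ is small, then $u_0$ is $C\|u_0\|_Z$-small on $(0,\infty)$.*

*Proof.* By scaling, a parabolic cylinder of radius $\ell$ has capacity at most $C\ell^{n-2\beta}$. Therefore
$$\int_0^t\!\!\int_{B_{\sqrt t}(x)}|u|^m\le C\|u\|_Y^m\,t^{n/2-\beta}.$$
Let $\|u\|_*=\|u\|_Y+\sup_t t^\beta\|u(t)\|_\infty$. The mean value inequality for the heat equation gives $\|S_tu_0\|_*\le C\|u_0\|_Z$.

Split the Duhamel integral at $t/2$, as in Koch–Tataru [KT]. Use the displayed bound on $(0,t/2)$ and the $L^\infty$ bound on $(t/2,t)$. This gives $\|\mathcal G|u|^m\|_*\le C\|u\|_*^m$. Hence $\|M_j\|_*\le2\|S_tu_0\|_*$ for all $j$, and we may take $M=\lim M_j$. ∎

## 3. The uniqueness principle

**Theorem 5.** *Let $\delta>0$; if $p\le3$, the value $\delta=0$ is also allowed. There is $\varepsilon=\varepsilon(n,p,\delta)>0$ with the following property. Let $u_0$ be $\varepsilon$-small on $(0,T)$, $T<\infty$, and let $u$ be a solution. Put*
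$$\rho(t)=\varepsilon t^{-\beta},\qquad H=|u|\,\mathbf 1_{\{|u|>\rho\}},$$
*and assume:*

- **(a)** $\mathcal G(t^{-\sigma}|u|^m)<\infty$ *a.e.;*
- **(b)** $H\in L^{2m}(\Omega\times(\tau,T))$ *for every* $\tau>0$;
- **(c)** $\iint_{Q_t}H^p=o(t^{1+\delta})$ *as* $t\to0$.

*Then $u=\bar u$.*

For small Morrey data, $\bar u$ itself satisfies (a)–(c), by Lemma 3. So (1) has exactly one solution in this class.

*Proof.* Write
$$w=u-\bar u,\quad g=f(u)-f(\bar u),\quad N(t)=\|w(t)\|_2,\quad h(t)=\int_\Omega H^p,\quad \kappa=m\varepsilon^{p-2}.$$
By (b) and (c), $h\in L^1(0,T)$. We take $\varepsilon$ so small that $\kappa\le\sigma$, and hence $\kappa\le\beta$. The letter $\omega$ denotes positive constants that depend only on $n,p,\varepsilon$ and tend to $0$ with $\varepsilon$.

**Step 1: $w$ is square integrable.** Considering the cases $|u|\le\rho$ and $|u|>\rho$ separately, we find
$$|f(u)-f(\xi)|\le\frac\kappa t|u-\xi|+2H^m\qquad\text{whenever }|\xi|\le\rho. \tag{3}$$
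Let $K\phi=\mathcal G(\kappa\phi/t)$. Then
$$|u-u^{(1)}|\le\mathcal G|u|^m,\qquad |u-u^{(j+1)}|\le K|u-u^{(j)}|+2\mathcal G(H^m).$$
For $\phi\ge0$, Tonelli's theorem gives
$$K^j\mathcal G\phi(t)=\int_0^t\frac{(\kappa\log(t/s))^j}{j!}\,S_{t-s}\phi(s)\,ds .$$
By (a), the series $\sum_jK^j\mathcal G|u|^m$ converges a.e., so its terms tend to zero. Iterating the recursion and letting $j\to\infty$, we obtain
$$|w(t)|\le2\int_0^t(t/s)^\kappa S_{t-s}\big(H(s)^m\big)\,ds .$$
Since $H^m\le H^p/\rho$ and $\kappa\le\beta$, this gives $\rho(t)\|w(t)\|_1\le2\int_0^th$. Also $w^2\le2\rho|w|+4\rho^{2-p}H^p$. Therefore, for a.e. $t$,
$$N(t)^2\le4\int_0^th+4\varepsilon^{2-p}\,t\,h(t).$$
In particular
$$w\in L^2(Q_T),\qquad \int_0^tN^2=o(t^{2+\delta}). \tag{4}$$

**Step 2: regularity and initial behaviour.** By (3), (4) and (b), on $\Omega\times(\tau,T)$ we have $g\in L^2$ and $w\in L^2\cap L^{2m}$. For a.e. $\tau$ we have $w(\tau)\in L^2$ and
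$$w(t)=S_{t-\tau}w(\tau)+\int_\tau^tS_{t-s}g(s)\,ds .$$
We use maximal $L^2$ regularity for the Dirichlet Laplacian [B, Chapter III], which needs no smoothness of $\Omega$. Locally in $t>0$, it shows that $w_t$ and $\Delta w$ are in $L^2$ and that $w_t-\Delta w=g$. It also shows that $\|\nabla w\|_2^2$ is absolutely continuous, with derivative $-2\langle\Delta w,w_t\rangle$.

Thus $N$ is locally absolutely continuous, $|N'|\le\|w_t\|_2$, and
$$NN'+\|\nabla w\|_2^2=\int_\Omega gw\le\frac\kappa tN^2+4h. \tag{5}$$
By (4) there is $t'\in(t,2t)$ with $N(t')^2=o(t^{1+\delta})$. Integrating (5) from $t'$ gives
$$\sup_{[2t,3t]}N^2+\int_{2t}^{3t}\|\nabla w\|_2^2=o(t^{1+\delta}).$$
Consequently there is a sequence $\tau_j\downarrow0$ such that
$$N(t)^2=o(t^{1+\delta}),\qquad \|\nabla w(\tau_j)\|_2^2=o(\tau_j^\delta). \tag{6}$$

**Step 3: the time derivative of $\bar u$.** We claim that $\bar u$ is locally Lipschitz in $t$, with
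$$|\bar u_t|\le C\rho/t,\qquad C=C(n,p). \tag{7}$$
On any open set, $\|S_{t+\eta}-S_t\|_{L^\infty\to L^\infty}\le C_n\eta/t$. This follows from the Gaussian bound for complex times [D, §3.4] and Cauchy's formula.

Let $d(t)=\bar u(t+\eta)-\bar u(t)$ and $\tau=t/2$. Then
$$\begin{aligned}d(t)={}&(S_{\tau+\eta}-S_\tau)\bar u(\tau)+\int_\tau^{\tau+\eta}S_{t+\eta-s}f(\bar u(s))\,ds\\&+\int_\tau^tS_{t-s}\big[f(\bar u(s+\eta))-f(\bar u(s))\big]ds .\end{aligned}$$
The number $\Lambda=\sup_{t<T-\eta}t\|d(t)\|_\infty/(\eta\rho(t))$ is at most $2T/\eta$, so it is finite. The identity gives $\Lambda\le C+C\kappa\Lambda$. For small $\varepsilon$ this proves (7).

**Step 4: the relative energy.** Let $b=\bar u$ if $p>3$, and $b=0$ if $p\le3$. With $F(s)=|s|^p/p$, define
$$\Psi(b,w)=F(b+w)-F(b)-f(b)w\ge0,$$
$$J(t)=\int_\Omega\Psi(b,w)-\tfrac12\|\nabla w\|_2^2,\qquad P(t)=\|w\|_p^p .$$
Note that $\Psi_w=f(b+w)-f(b)$ is square integrable locally in $t>0$. We need two further pointwise estimates.

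If $p\le3$, then $b_t=0$, and $f'$ is $(p-2)$-Hölder with constant $m$. Hence
$$|\Psi_w-g|=\Big|\int_0^w\big(f'(s)-f'(\bar u+s)\big)ds\Big|\le\frac\kappa t|w| .$$

If $p>3$, then $\Psi_w=g$, and Taylor's formula gives $|\Psi_b|\le C(\rho^{p-3}w^2+|w|^{p-1})$. Moreover $\beta<1$, so
$$\rho|w|^{p-1}=\varepsilon\,(w^2/t)^\beta(|w|^p)^{1-\beta}\le\varepsilon\,(w^2/t+|w|^p).$$
With (7), this gives $|\Psi_bb_t|\le\omega(w^2/t^2+|w|^p/t)$.

In both cases $\Psi_ww_t$ and $\Psi_bb_t$ are integrable on $\Omega\times(\tau,T)$. We may therefore apply the chain rule in $t$ for a.e. $x$ and integrate. It follows that $J$ is locally absolutely continuous, with
$$J'=\|w_t\|_2^2+\int_\Omega(\Psi_w-g)w_t+\int_\Omega\Psi_bb_t .$$
Hence
$$J'\ge(1-\omega)N'^2-\omega\frac{N^2}{t^2}-\omega\frac Pt, \tag{8}$$
and the last term is absent when $p\le3$.

Next let $\theta=(p+2)/2\in(2,p)$. There are $c,C>0$, depending only on $p$, such that
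$$gw-\theta\Psi(b,w)\ge c|w|^p-C\rho^{p-2}w^2 .$$
Indeed, when $\bar u=b=0$ the left side equals $(1-\theta/p)|w|^p$. By homogeneity and continuity it is at least $c|w|^p$ whenever $|w|\ge C_1\rho$, for some $C_1=C_1(p)$. When $|w|\le C_1\rho$, every term is $O(\rho^{p-2}w^2)$.

Since $\theta>2$, the identity in (5) now yields
$$NN'\ge\theta J+cP-\omega\frac{N^2}t. \tag{9}$$
Use (9) to eliminate $P$ from (8), together with $2|NN'|/t\le N'^2+N^2/t^2$. The result is
$$J'-\frac atJ\ge(1-\omega)N'^2-\omega\frac{N^2}{t^2}. \tag{10}$$
Here $a\ge0$ is a constant that tends to $0$ with $\varepsilon$, and $a=0$ if $p\le3$. We choose $\varepsilon$ so that $a\le\delta$.

**Step 5: concavity.** Integration by parts and Young's inequality give Hardy's inequality in the form
$$\int_\tau^ts^{-a-2}N^2\,ds\le2\tau^{-a-1}N(\tau)^2+4\int_\tau^ts^{-a}N'^2\,ds .$$
Multiplying (10) by $t^{-a}$ and integrating, we get
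$$t^{-a}J(t)\ge\tau^{-a}J(\tau)-2\omega\tau^{-a-1}N(\tau)^2+(1-5\omega)\int_\tau^ts^{-a}N'^2\,ds .$$
Let $\tau=\tau_j\to0$. Since $J\ge-\frac12\|\nabla w\|_2^2$ and $a\le\delta$, (6) gives
$$J(t)\ge(1-5\omega)D(t),\qquad D(t):=\int_0^tN'^2\,ds .$$
In particular $D$ is finite. As $N(0+)=0$, we have $N^2\le tD$. Because $\theta>2$, inequality (9) implies, for small $\varepsilon$,
$$NN'\ge\big(\theta(1-5\omega)-\omega\big)D\ge2D .$$

So $N$ is nondecreasing. Suppose that $N\not\equiv0$, and let $t_*=\inf\{t:N(t)>0\}$. On $(t_*,T)$,
$$\Big(\frac D{N^2}\Big)'=\frac{N'\,(NN'-2D)}{N^3}\ge0 .$$
Thus $D/N^2$ stays bounded as $t\downarrow t_*$. But $N(t_*+)=0$, so the Cauchy–Schwarz inequality gives $D(t)/N(t)^2\ge1/(t-t_*)$. This contradiction proves that $w=0$. ∎

## 4. Proof of Theorem 1

Choose $\delta=(r-2m)\beta$ in class (I), $\delta=(q-p)\beta/2$ in class (II), and $\delta=0$ in class (III). Take $\varepsilon$ from Theorem 5. By Lemmas 3 and 4, we may choose $\varepsilon_0$ so that the data in parts 1 and 3 are $\varepsilon/2$-small.

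Let $v\in\mathcal X_T$ stand for $u$ or $u-\bar u$. In either case $H\le2|v|\mathbf 1_{\{|v|>\rho/2\}}$. Hence
$$H^s\le C\rho^{s-s'}|v|^{s'}\qquad(0<s\le s'). \tag{11}$$
We check the hypotheses of Theorem 5.

*Condition (a).* Let $s$ be the spatial exponent of the class. Since $\sigma<1/2$, Hölder's inequality gives $t^{-\sigma}|v|^m\in L^1(0,T;L^{s/m})$. Its Duhamel integral is therefore finite a.e. If $v=u-\bar u$, we also use the last assertion of Lemma 3.

*Condition (b).* In the space-time classes this follows from (11). In the other classes, for $t\ge\tau$ the function $H$ is bounded and vanishes outside a set of finite measure.

*Condition (c).* If $v\in L^r(Q_T)$ with $r\ge2m$, then $(r-p)\beta=1+\delta$, and
$$\iint_{Q_t}H^p\le Ct^{1+\delta}\iint_{Q_t}|v|^r=o(t^{1+\delta}).$$
In class (II), (11) gives $\int_\Omega H^p\le Ct^{2\delta}$. If $v\in C([0,T];L^p)$, then $\int_\Omega H^p\to0$ by uniform integrability, since $\rho\to\infty$.

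This proves parts 1 and 3.

For part 2, part 1 shows that $u=\bar u$ on an initial interval. Let $(0,t_*)$ be the largest such interval. If both solutions exist beyond $t_*$, then $u(t_*+\cdot)$ is a solution in the same class with the bounded datum $\bar u(t_*)$. Applying part 1 to this datum extends the interval, which is a contradiction. ∎

## 5. Proof of Theorem 2

Put $\alpha=2\beta$. In case 1, let $k$ be as in the statement. In case 2, let $k=\mu\in\{5,4,3\}$. Since $2<\mu<n$, in both cases
$$2\le k\le n-1,\qquad k>\lambda=2\alpha .$$
In case 1 we replace $f(s)$ by $(s_+)^m$ in Steps 1–4. The resulting solution with zero datum is nonnegative by the integral equation, so it solves (1).

### Step 1: two profiles in $\mathbb R^k$

Consider
$$\Delta U+\tfrac12y\cdot\nabla U+\beta U+f(U)=0\ \text{ in }\mathbb R^k,\qquad \lim_{|y|\to\infty}|y|^\alpha U(y)=A. \tag{12}$$
We use two published results.

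- If $\alpha<k<\mu$, then (12) has a positive classical solution with $A=0$ (Haraux–Weissler [HW]).
- If $k=\mu\in\{3,4,5\}$, then (12) has at least two positive classical solutions for every sufficiently small $A>0$ (Naito [N]).

In case 1, let $U_1=0$ and let $U_2$ be the Haraux–Weissler profile.

In case 2, fix a small $A>0$. Since $k>\lambda$, Lemma 3 applies to the datum $A|z|^{-\alpha}$ on $\mathbb R^k$. All Picard iterates are self-similar, so the Picard solution has the form $\mathcal U(z,t)=t^{-\beta}U_1(z/\sqrt t)$. Lemma 3 and interior gradient estimates give
$$|\mathcal U|+\sqrt t\,|\nabla\mathcal U|\le CA(|z|+\sqrt t)^{-\alpha}. \tag{13}$$
By the first inequality in (2), $\mathcal U(z,t)\to A$ uniformly on $|z|=1$ as $t\to0$. So $U_1$ solves (12). By Naito's theorem, (12) has another solution $U_2\ne U_1$.

In both cases $\Phi=U_2-U_1$ is nonzero and is $o(|y|^{-\alpha})$ at infinity. It solves a linear equation
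$$\Delta\Phi+\tfrac12y\cdot\nabla\Phi+\big(\beta+O(|y|^{-2})\big)\Phi=0 .$$
Outside a large ball, $\zeta_1=|y|^{-\alpha}+|y|^{-\alpha-1}$ and $\zeta_2=e^{-|y|^2/5}$ are strict supersolutions of this equation. For large $C$, the quotient $(\pm\Phi-C\zeta_2)/\zeta_1$ is negative on the boundary of the ball. It tends to $0$ at infinity and cannot have a positive interior maximum. Hence
$$|\Phi(y)|\le Ce^{-|y|^2/5}. \tag{14}$$

### Step 2: the first solution

By translation and scaling, assume that $B_2\subset\Omega$, with $\Omega=B_2$ in case 2. Write
$$x=(x',x'')\in\mathbb R^{n-k+1}\times\mathbb R^{k-1},\qquad z=(|x'|-1,\,x'')\in\mathbb R^k .$$
Then $|z|$ is the distance to a sphere of codimension $k$. On functions of $z$,
$$\Delta_x=\Delta_z+\frac{n-k}{1+z_1}\,\partial_{z_1}.$$

Let $\Theta$ be the heat evolution in $\mathbb R^n$ of $|z|^{-\alpha}\mathbf 1_{\{|z|<1\}}$. This datum lies in $L^{2,\lambda}$ because $k>\lambda$. We have $\Theta\le Ct^{-\beta}$ and $S_{t-s}\Theta(s)\le\Theta(t)$. Also $\Theta\ge c(|z|+\sqrt t)^{-\alpha}$ for $|z|\le\frac12$ and $t\le1$.

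**Lemma 6.** *Suppose that $\tilde u=S_tu_0+\mathcal G(f(\tilde u)+\mathcal E)$, with absolutely convergent integrals, and that*
$$|\tilde u|\le Bt^{-\beta},\qquad|\mathcal E|\le C_0t^{\nu-1}\Theta,\qquad\nu\ge2m(2B)^{p-2}>0 .$$
*Then on a short time interval there is a solution $\tilde u+e$ of (1) with $|e|\le2C_0\nu^{-1}t^\nu\Theta$.*

*Proof.* For such $e$ and small $t$ we have $|\tilde u+e|\le2Bt^{-\beta}$. Also $\mathcal G(t^{\nu-1}\Theta)\le\nu^{-1}t^\nu\Theta$. So the map $e\mapsto\mathcal G(f(\tilde u+e)-f(\tilde u)-\mathcal E)$ preserves this set of functions. It is a $\frac12$-contraction for the norm $\sup|e|/(t^\nu\Theta)$. ∎

Fix $\chi\in C_c^\infty(\{|z|<\frac12\})$ with $0\le\chi\le1$ and $\chi=1$ for $|z|\le\frac14$.

In case 1, set $u_0=u_1=\mathcal U=e=0$.

In case 2, set $u_0=A\chi|z|^{-\alpha}$, so that $[u_0]_\infty\le CA$. By (13), $\tilde u=\chi\mathcal U$ satisfies the hypotheses of Lemma 6 with $\nu=\frac12$ and $B=CA$, provided $A$ is small. We obtain a solution
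$$u_1=\chi\mathcal U+e,\qquad|e|\le Ct^{1/2}\Theta\le Ct^{1/2-\beta}.$$
The construction is invariant under rotations of $x'$, so $e$ is a function of $(z,t)$.

### Step 3: a second solution near the sphere

For $|z|\le\frac14$ put $\psi=(1+z_1)^{-(n-k)/2}$ and $c_0=\Delta_x\psi/\psi$. Extend both smoothly to $\mathbb R^k$, constant near infinity, with $\psi>0$. Put $c_1=\psi^{p-2}$ and $v_1=(\mathcal U+\chi e)/\psi$. Then $u_1+\psi v$ solves the differential equation in $\{|z|<\frac14\}$ provided that
$$v_t=\Delta_zv+c_0v+c_1\big[f(v_1+v)-f(v_1)\big]. \tag{15}$$

We solve (15) on all of $\mathbb R^k$. Let $y=z/\sqrt t$ and $s=\log t$, and write $v_1=t^{-\beta}V_1(y,s)$ and $v=t^{-\beta}(\Phi(y)+\phi(y,s))$. Equation (15) becomes
$$\phi_s=L\phi+\mathcal R(s,\phi),\qquad L=\Delta+\tfrac12y\cdot\nabla+\beta+f'(U_2),$$
where
$$\mathcal R=e^sc_0(\Phi+\phi)+c_1\big[f(V_1+\Phi+\phi)-f(V_1)\big]-\big[f(U_2)-f(U_1)\big]-f'(U_2)\phi$$
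and $c_0,c_1$ are evaluated at $e^{s/2}y$. Since $\psi(0)=1$, we have
$$|c_1-1|\le Ce^{s/2}|y|,\qquad|V_1-U_1|\le Ce^{s\min\{1,\alpha\}/2}.$$
Also $(|U_1|+|U_2|)^{p-2}\le C(1+|y|)^{-2}$, and $f'$ is locally Hölder continuous. Writing the differences of $f$ as integrals of $f'$, we find $\gamma_0>0$ such that
$$|\mathcal R(s,0)|\le Ce^{\gamma_0s}|\Phi|,\qquad \sup_y|\partial_\phi\mathcal R|\to0\ \text{ as }s\to-\infty,\ \phi\to0. \tag{16}$$

Let $\mathcal H=L^2(\mathbb R^k,e^{|y|^2/4}dy)$ and $\mathcal B=\mathcal H\cap L^\infty$. By (14), $\Phi\in\mathcal B$. The operator $\Delta+\frac12y\cdot\nabla$ is self-adjoint and nonpositive on $\mathcal H$, with compact resolvent (Escobedo–Kavian [EK]). Hence $L$ is self-adjoint and bounded above, with compact resolvent.

Choose $\gamma\in(0,\gamma_0)$ outside the spectrum of $L$. Let $\Pi_+$ be the finite-rank spectral projection for the eigenvalues larger than $\gamma$, and let $\Pi_-=1-\Pi_+$. The potential in $L$ is bounded, so
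$$|e^{\tau L}\varphi|(y)\le e^{C\tau}\big(e^{(e^\tau-1)\Delta}|\varphi|\big)(e^{\tau/2}y).$$
Thus $e^{\tau L}$ is uniformly bounded on $\mathcal B$ for $0\le\tau\le1$, and $e^L$ maps $\mathcal H$ boundedly into $\mathcal B$. In particular the eigenfunctions lie in $\mathcal B$. The spectral theorem then gives $\eta>0$ such that, for $\tau\ge0$,
$$\|e^{\tau L}\Pi_-\|_{\mathcal B\to\mathcal B}\le Ce^{(\gamma-\eta)\tau},\qquad\|e^{-\tau L}\Pi_+\|_{\mathcal B\to\mathcal B}\le Ce^{-(\gamma+\eta)\tau}.$$

Consider the Lyapunov–Perron map
$$\phi\mapsto\int_{-\infty}^se^{(s-s')L}\Pi_-\mathcal R(s',\phi(s'))\,ds'-\int_s^{s_0}e^{(s-s')L}\Pi_+\mathcal R(s',\phi(s'))\,ds' .$$
By these bounds and (16), for $s_0$ sufficiently negative it is a contraction of the unit ball of the norm $\sup_{s\le s_0}e^{-\gamma s}\|\phi(s)\|_{\mathcal B}$. Its fixed point gives a solution $v$ of (15) for small $t$, with
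$$|v|\le Ct^{-\beta},\qquad\int_{\mathbb R^k}v^2e^{|z|^2/4t}\,dz\le Ct^{k/2-2\beta}.$$
Since $|v_t-\Delta v|\le C|v|/t$, interior estimates on cylinders of radius $\sqrt t/2$ yield
$$|v|+\sqrt t\,|\nabla v|\le Ct^{-\beta}e^{-c|z|^2/t}. \tag{17}$$

### Step 4: localization

Let $\tilde u=u_1+\chi(2z)\psi v$. By (17), $\|v(t)\|_1\le Ct^{(k-\alpha)/2}$. Hence $\tilde u$ has datum $u_0$, and $f(\tilde u)-f(u_1)$ is integrable up to $t=0$.

The error $\mathcal E$ of $\tilde u$ is supported in $\{\frac18\le|z|\le\frac14\}$. By (17) it vanishes faster than any power of $t$. Lemma 6, with $\nu$ large, gives a solution $u_2$ with datum $u_0$. For bounded $z/\sqrt t$,
$$u_2-u_1=t^{-\beta}\big(\Phi(z/\sqrt t)+o(1)\big)\quad\text{as }t\to0,$$
so $u_2\ne u_1$.

Both solutions satisfy $|u_i|\le C\Theta$. The function $\Theta(t)$ is bounded in $L^q$ for $q<k/\alpha$. Together with $\Theta\le Ct^{-\beta}$, this gives $\Theta\in L^r(Q_T)$ for $r<(k+2)/\alpha$. In particular $f(u_i)\in L^1(Q_T)$, so $u_i\in C([0,T];L^1)$. Interpolation gives continuity in $L^q$ for $q<k/\alpha$. Finally,
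$$\frac k\alpha=p-\frac{\mu-k}\alpha,\qquad\frac{k+2}\alpha=2(p-1)-\frac{\mu-k}\alpha .$$
This proves part 2, where $k=\mu$. In case 1 it gives one nonzero local solution $u_2\ge0$ with the required integrability.

### Step 5: a continuum of global solutions in case 1

Fix a small $t_1>0$ with $u_2(t_1)\not\equiv0$. For $0<\tau<t_1$ and $0\le\vartheta\le1$, let $u^{\tau,\vartheta}$ be the bounded solution that equals $\vartheta u_2(\tau)$ at time $\tau$. By comparison, it exists up to time $t_1$ and lies between $0$ and $u_2$.

The norm $\|u^{\tau,\vartheta}(t_1)\|_{q_c}$ is continuous in $\vartheta$. So, given $0<\xi<\|u_2(t_1)\|_{q_c}$, we can choose $\vartheta=\vartheta(\tau)$ to make this norm equal to $\xi$.

Let $\tau\to0$. By interior estimates, a subsequence converges locally uniformly in $\Omega\times(0,t_1]$ to a function $u$ with $0\le u\le u_2$. Since $\|u_2(\tau)\|_1\to0$, dominated convergence shows that $u$ solves (1) with zero datum and that $\|u(t_1)\|_{q_c}=\xi$.

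Since $q_c>2$, Hölder's inequality gives $[u(t_1)]_\infty\le C\xi$. For small $\xi$, Lemma 3 continues $u$ to all $t\ge t_1$, with $0\le u\le2\|u(t_1)\|_\infty$. As $u(t_1)\in L^1\cap L^\infty$, this bounded continuation is continuous in time with values in every $L^q$, $1\le q<\infty$. Different values of $\xi$ give different solutions. ∎
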